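\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\bS}{\mathbf{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Well-posedness for the generalized derivative NLS]{Global well-posedness and the sharp regularity threshold for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\frac12\le\sigma<1$, the equation $i\p_tu+\p_x^2u+i|u|^{2\sigma}\p_xu=0$ is proved to be globally well-posed in $H^s(\R)$ for $1\le s<2\sigma+\frac52$, with unconditional uniqueness in the energy space. The previously known range was $\sigma>\frac{\sqrt3}{2}$, $1\le s<4\sigma$. The upper bound on $s$ is the exact threshold of local well-posedness for every non-integer $\sigma\ge\frac12$. We also prove local well-posedness in $H^2$ for $\frac13<\sigma<\frac12$. The proofs use a norm weighted according to temporal frequency, and a gauge transformation adapted to the local energy of the solution.
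\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
i\p_tu+\p_x^2u+i|u|^{2\sigma}\p_xu=0,\qquad u(0)=u_0\in H^s(\R),
\end{equation}
where $u:\R^{1+1}\to\mathbb C$ and $\sigma>0$. The case $\sigma=1$ is a model for Alfv\'en waves in a plasma. The mass $\|u\|_{L^2}^2$ and the energy
\[
\int|u_x|^2dx+\frac1{\sigma+1}\Im\int|u|^{2\sigma}\bar uu_x\,dx
\]
are formally conserved, and for $\sigma<1$ they control the $H^1$ norm. In that range, however, the coefficient $|u|^{2\sigma}$ is in general neither smooth nor integrable. By well-posedness in $H^s$ we mean existence and uniqueness in $C_tH^s$ together with continuous dependence in this space. In local results the time of existence depends only on $\|u_0\|_{H^s}$.

\subsection{Known results}
For $\sigma=1$ a gauge transformation removes the worst interaction, and gives local well-posedness in $H^1$ \cite{HO92} and in $H^{1/2}$ \cite{Tak}. Hayashi and Ozawa \cite{HO} constructed unique local solutions in $H^2$ for $\sigma\ge\frac12$ and in $H^1$ for $\sigma\ge1$. For $0<\sigma<1$ they obtained global weak solutions in $H^1$, without uniqueness. Well-posedness in $H^1$ is of particular interest in this range, because the orbital stability theorem of Liu, Simpson and Sulem \cite{LSS} presupposes it. To our knowledge the strongest result is that of Pineau and Taylor \cite{PT1}. Using partial gauge transformations that depend on the frequency, they proved global well-posedness for $\frac{\sqrt3}2<\sigma<1$ and $1\le s<4\sigma$, and local well-posedness for $\frac12<\sigma<1$ and $2-\sigma<s<4\sigma$. For $\sigma<\frac12$, local solutions are known for a weighted class of data which obey a pointwise lower bound \cite{LPS}.

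A rough non-linearity also limits the regularity from above. In \cite{PT2}, Pineau and Taylor found the exact threshold for the Schr\"odinger equation with non-linearity $|u|^{p-1}u$, $p\ge\frac32$. For \eqref{eq} they conjectured well-posedness up to $s<\min\{2\sigma+\frac52,4\sigma+1\}$ and raised the question of a sharp global result. They also noted the lack of any $H^s$ theory for $\sigma<\frac12$; see \cite[Section 1.2]{PT2}. We prove the following.

\begin{theorem}\label{T1}
Let $\frac12\le\sigma<1$. Then \eqref{eq} is globally well-posed in $H^s(\R)$ for
\[
1\le s<2\sigma+\tfrac52 .
\]
Solutions are unique in $L^\infty_{\rm loc}H^1$. Two solutions whose data have $H^1$ norm at most $A$ satisfy
\begin{equation}\label{Lip}
\|u(t)-\tilde u(t)\|_{L^2}\le Ce^{C|t|}\|u(0)-\tilde u(0)\|_{L^2},\qquad C=C(\sigma,A).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\sigma\ge\frac12$. Then \eqref{eq} is locally well-posed in $H^s(\R)$ for $2\le s<2\sigma+\frac52$. If $\sigma$ is not an integer and $u_0=cxe^{-x^2}$ with $c\ne0$, then there is no solution in $C([0,T];H^{2\sigma+5/2})$ for any $T>0$.
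\end{theorem}

\begin{theorem}\label{T3}
Let $\frac13<\sigma<\frac12$. Then \eqref{eq} is locally well-posed in $H^2(\R)$, and solutions are unique in $L^\infty_tH^2$.
\end{theorem}

\begin{remark}
\textbf{(i)} The treatment of $s>2$ follows the idea of Sanwal \cite{San} for the Zakharov system, which builds on Candy, Herr and Nakanishi \cite{CHN}. There the norms are weighted according to temporal frequency, and a potential in $H^l$ is thereby allowed to act on Schr\"odinger waves in $H^s$ for $s<l+2$. We let $|u|^{2\sigma}$ play the role of the ion density. It lies in $H^l$ for $l<2\sigma+\frac12$, which gives the threshold. A related splitting by modulation is used in \cite{PT1,PT2}. At high temporal frequencies we gain half a derivative from local smoothing, and this removes the restriction $s<4\sigma+1$.

\textbf{(ii)} The energy space requires a further ingredient. As in \cite{PT1} we gauge away a regularisation of $|u|^{2\sigma}$, but we regularise at a height determined by the local energy of $u$. The resulting potential is large. Its oscillation on unit intervals is nevertheless square integrable along fast rays, and this suffices for Strichartz estimates without loss.

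\textbf{(iii)} The condition $\sigma\ge\frac12$ is necessary for \eqref{Lip}. For $N\ge k\ge1$, the solitary waves of \cite{LSS} include $u=e^{i(N^2+k^2)t}\Psi(x+2Nt)$, where
\[
\Psi=\varphi\exp\Big(-iNx-\frac i{2\sigma+2}\int_{-\infty}^x\varphi^{2\sigma}\Big),\qquad
\varphi^{2\sigma}=\frac{2(\sigma+1)k^2}{N+\sqrt{N^2+k^2}\cosh(2\sigma kx)}.
\]
Since $\|\p_k\Psi\|_{L^2}\lesssim k^{-1}\|\Psi\|_{L^2}$, we have $\|\p_ku(t)\|_{L^2}\ge(ck^2|t|-1)\|\p_ku(0)\|_{L^2}$. Here $k$ is arbitrary, and $\|\Psi\|_{H^1}\lesssim_kN^{1-1/(2\sigma)}$ tends to zero as $N\to\infty$ if $\sigma<\frac12$. We do not decide uniqueness in $H^1$ for $\sigma<\frac12$, and we prove no well-posedness for $\sigma\le\frac13$.
\end{remark}

\subsubsection{Outline}
Section 2 contains the notation, the function spaces, the linear estimates and the results that we quote. Section 3 proves Strichartz estimates for the linearised equation. Section 4 estimates the non-linearity in the temporally weighted norm. The three theorems are proved in Section 5.

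\section{Notation and preliminaries}

\subsection{Reduced equation}
Put $\alpha=2\sigma$. For a real function $a$ let
\[
L_a=\p_t-i\p_x^2+a\p_x .
\]
Then \eqref{eq} reads $L_au=0$ with $a=|u|^\alpha$, and is understood in the sense of distributions. The symmetry $u\mapsto\bar u(-t,-x)$ lets us consider positive times only. The scaling $u\mapsto k^{1/\alpha}u(k^2t,kx)$ preserves \eqref{eq}. If $\alpha<2$, it makes the $H^1$ and $H^2$ norms small as $k\to0$.

\subsection{Fourier multipliers}
Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The letters $\la,\mu$ denote elements of $\{1,2,4,\dots\}$. With $D=-i\p_x$ and $D_t=-i\p_t$, set
\[
P_{\le\la}=\chi(D/\la),\quad P_\la=P_{\le\la}-P_{\le\la/2},\quad \tilde P_\la=P_{\le4\la}-P_{\le\la/8},\quad Q_\la=\chi(2^8D_t/\la^2),
\]
except that $P_1=P_{\le1}$. We write $g_\la=P_\la g$, $g_{\le\la}=P_{\le\la}g$ and $g_{>\la}=g-g_{\le\la}$.

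Fix an even function $\kappa\sim\langle x\rangle^{-2}$ with $|\kappa'|\lesssim\kappa$ and Fourier support in $[-1,1]$. One is obtained by convolving $\langle x\rangle^{-2}$ with a suitable non-negative Schwartz function. We measure local size by $[g](x)=\|\kappa(\cdot-x)g\|_{L^2}$. Then
\begin{equation}\label{loc}
\begin{gathered}
\|g\|_{L^2(x,x+1)}\lesssim[g](x)\lesssim\langle x-x'\rangle^2[g](x'),\\
[g_{\le\mu}]+\mu^{-1}[\p_xg_{\le\mu}]\lesssim[g],\qquad [g_{\le\la}]^2\lesssim\sum_{\mu\le\la}[g_\mu]^2 .
\end{gathered}
\end{equation}
The bounds in the second line follow from Minkowski's inequality and from almost orthogonality, respectively. A \emph{$\la$-ray} is a line $\gamma(t)=y+2\xi t$ with $y\in\R$ and $\xi\in\Lambda:=\{\la/16\le|\xi|\le16\la\}$.

\subsection{Function spaces}
We write $L^pL^q=L^p_tL^q_x$. On an interval $[0,T]$ with $T\le1$, let
\[
S=L^\infty L^2\cap L^4L^\infty,\quad S'=L^1L^2+L^{4/3}L^1,\quad
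\|w\|_{\bS}^2=\sum_\la\|w_\la\|_S^2,\quad\|h\|_{\bS'}^2=\sum_\la\|h_\la\|_{S'}^2 .
\]
Then $L^\infty H^1\subset\bS$, and $L^{4/3}L^q\subset S'$ for $1\le q\le2$. The Littlewood--Paley inequality gives $\bS\subset L^\infty L^2\cap L^8L^4$, and $L^{4/3}L^q\subset\bS'$ for $1<q\le2$. Hence, for $2\le\rho\le4$,
\begin{equation}\label{pot}
|h|\le V|w|\quad\Longrightarrow\quad\|h\|_{\bS'}\lesssim T^{1/2}\|V\|_{L^\infty L^\rho}\|w\|_{\bS}.
\end{equation}

The norm of $\ell^pL^q$ is the $\ell^p_j$ norm of the $L^q_{t,x}$ norms on the strips $j\le x\le j+1$. For a forcing term $G$ on $\R^2$ with spatial frequency $\la$, we define
\begin{equation}\label{N}
\|G\|_{N^s_\la}=\la^{s-2}\|Q_\la G\|_{L^\infty L^2}+\la^{s-\frac12}\|(1-Q_\la)G\|_{\ell^1L^2}.
\end{equation}
Thus temporal frequencies $\ll\la^2$ are charged only $s-2$ derivatives. The remaining part is charged $s-\frac12$ derivatives, but these can be paid for with regularity in time.

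\subsection{Energy inequalities}
The first lemma is Kato's local smoothing argument \cite{Kato83} in a moving frame. All norms of solutions in this subsection are taken over $[0,T]$.

\begin{lemma}\label{ray}
Let $a$ be real and bounded, $\gamma(t)=y+2\xi t$, and $n\ge2+\|a\|_{L^\infty}$. Suppose that the spatial frequencies of $w\in L^\infty L^2$ lie in a bounded subset of $[\xi+n,\infty)$ or of $(-\infty,\xi-n]$. Then
\[
n\int_0^T[w(t)](\gamma(t))^2dt\lesssim\|w\|_{L^\infty L^2}^2+\iint|a_x||w|^2+\iint|w||L_aw| .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be a bounded primitive of $\kappa^2$, and evaluate $\Phi$ and $\kappa$ at $x-\gamma(t)$. Then
\[
\frac d{dt}\int\Phi|w|^2=2\langle(D-\xi)\kappa w,\kappa w\rangle+\int(a\kappa^2+a_x\Phi)|w|^2+2\Re\int\Phi\bar wL_aw .
\]
The first term on the right has a fixed sign and modulus at least $2(n-1)\|\kappa w\|_{L^2}^2$. It absorbs the term containing $a\kappa^2$, and we integrate in time.
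\end{proof}

\begin{lemma}[Energy inequality with temporal weight]\label{energy}
Let $a$ be real on $\R^2$, with $|a|\le A$ and $|a(t,x)-a(t',x')|\le A(|t-t'|^{1/2}+|x-x'|)$. Let $\la$ be large in terms of $A$. Suppose that $w\in C_tL^2$ and $G$ have spatial frequencies in $\la/2\le|\xi|\le2\la$, and that $L_aw=G+f$ on $[0,T]$. Then
\[
\la^s\|w\|_{L^\infty L^2}\lesssim\la^s\|w(0)\|_{L^2}+\la^s\|f\|_{L^1L^2}+\|G\|_{N_\la^s},
\]
with a constant depending on $A$ and on an upper bound for $T$.
\end{lemma}
\begin{proof}
On $\{|\tau|\le\la^2/64,\ \la/4\le|\xi|\le4\la\}$ the symbol $i(\tau+\xi^2)$ of $L_0$ has size $\la^2$. On functions with Fourier support there, $L_0^{-1}$ is therefore convolution with a kernel of $L^1$ norm $O(\la^{-2})$. Put $a'=Q_\la a_{\le\la/8}$, so that $\|a-a'\|_{L^\infty}\lesssim\la^{-1}$, and define
\[
e_1=L_0^{-1}Q_\la G,\qquad e_2=-L_0^{-1}(a'\p_xe_1),\qquad z=w-e_1-e_2 .
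\]
Then $L_az=(1-Q_\la)G+f'$ with $f'=f-(a-a')\p_xe_1-a\p_xe_2$. The functions $e_1$, $\la e_2$ and $f'-f$ are bounded in $L^\infty L^2$ by $C\la^{-2}\|Q_\la G\|_{L^\infty L^2}$. Set
\[
Z=\|z\|_{L^\infty L^2}+\la^{1/2}\|z\|_{\ell^\infty L^2},\qquad Z'=\|f'\|_{L^1L^2}+\la^{-1/2}\|(1-Q_\la)G\|_{\ell^1L^2}.
\]
The $L^2$ identity and Gronwall's inequality give $\|z\|_{L^\infty L^2}^2\lesssim\|z(0)\|_{L^2}^2+ZZ'$. Let $\Pi^\pm$ be the positive and negative frequency parts of $\tilde P_\la$. Their kernels are bounded in $L^1$, and $[a,\Pi^\pm]\p_x$ is bounded on $L^2$. Lemma \ref{ray} with $\xi=0$, applied to $\Pi^\pm z$, gives $\la\|z\|_{\ell^\infty L^2}^2\lesssim\|z\|_{L^\infty L^2}^2+ZZ'$. Hence $Z\lesssim\|z(0)\|_{L^2}+Z'$, which proves the lemma.
\end{proof}

The next lemma uses a wave packet parametrix, in the spirit of \cite{KT,MMT}. It makes no assumption on derivatives of the potential.

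\begin{lemma}[Strichartz inequality]\label{packet}
Let $T\le1$ and $\la\ge16$. Let $\omega\ge0$ be bounded, and let $W$ be real and continuous in $x$, with $W(t,0)=0$. Assume that for all $t,x,x'$ and every $\la$-ray $\gamma$,
\[
\omega(t,x)+|W(t,x)-W(t,x')|\le A\langle x-x'\rangle^3\omega(t,x'),\qquad\int_0^T\omega(t,\gamma(t))^2dt\le2 .
\]
If $z\in C_tL^2$ and $(L_0+iW)z=f+\omega g$, then
\[
\|\tilde P_\la z\|_S\lesssim_A\|z(0)\|_{L^2}+\|z\|_{L^2_{t,x}}+\|f\|_{S'}+\|g\|_{L^2_{t,x}} .
\]
\end{lemma}
\begin{proof}
Choose a Schwartz function $\phi$ with $\hat\phi$ supported in $[-1,1]$ and $\int|\hat\phi|^2=1$, where $\hat\phi(\xi)=\int e^{-ix\xi}\phi\,dx$. The functions $\phi^t=e^{it\p_x^2}\phi$, $0\le t\le1$, are bounded in the Schwartz class. For a $\la$-ray $\gamma(t)=y+2\xi t$ put
\[
\theta_\gamma(t)=\int_0^tW(\tau,\gamma(\tau))\,d\tau,\qquad\psi_\gamma(t,x)=e^{-i\theta_\gamma(t)}e^{i(\xi x-\xi^2t)}\phi^t(x-\gamma(t)).
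\]
Then $(L_0+iW)\psi_\gamma=i\big(W(t,x)-W(t,\gamma(t))\big)\psi_\gamma$. With $d\gamma=dy\,d\xi$, define for $c\in L^2(\R\times\Lambda)$
\[
U(t)c=\int c_\gamma\psi_\gamma(t)\,d\gamma,\qquad E(t)c=\int c_\gamma(L_0+iW)\psi_\gamma(t)\,d\gamma .
\]
Integration in $y$ shows that $U(t)U(t)^*=p(D)$, where $p=\mathbf 1_\Lambda*|\hat\phi|^2$. In particular $\|U(t)\|\le1$ and $\tilde P_\la p(D)=\tilde P_\la$.

\emph{Dispersion.} The kernel of $U(t)U(t')^*$ is $\int\psi_\gamma(t,x)\overline{\psi_\gamma(t',x')}\,d\gamma$. Let $t\neq t'$, put $\delta(\gamma)=|x-\gamma(t)|+|x'-\gamma(t')|$, and let $\gamma_0$ be a $\la$-ray minimising $\delta$. Between the times $t'$ and $t$ we have $|\gamma-\gamma_0|\le2\delta(\gamma)$. By the hypotheses and the Cauchy--Schwarz inequality,
\[
\big|\theta_\gamma(t)-\theta_\gamma(t')-\theta_{\gamma_0}(t)+\theta_{\gamma_0}(t')\big|\lesssim\langle\delta(\gamma)\rangle^3|t-t'|^{1/2}.
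\]
The map $(y,\xi)\mapsto(\gamma(t),\gamma(t'))$ has Jacobian $2|t-t'|$. So replacing $\theta_\gamma$ by $\theta_{\gamma_0}$ changes the kernel by at most
\[
C|t-t'|^{1/2}\int\langle\delta(\gamma)\rangle^{-3}d\gamma\lesssim|t-t'|^{-1/2}.
\]
After this replacement we have a unimodular number times the kernel of $e^{i(t-t')\p_x^2}p(D)$. That kernel is $O(|t-t'|^{-1/2})$ by van der Corput's lemma, since $p$ has total variation at most $4$. Thus $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-1/2}$, and the $TT^*$ theorem \cite{KeelTao} yields
\begin{equation}\label{TT}
\|Uc\|_S\lesssim\|c\|_{L^2},\qquad\Big\|\int_0^tU(t)U(t')^*f(t')\,dt'\Big\|_S\lesssim\|f\|_{S'} .
\end{equation}

\emph{The error.} For every integer $j$ and every $N$,
\begin{equation}\label{Bessel}
\|U(t)c\|_{L^2(j,j+1)}^2\lesssim_N\int|c_\gamma|^2\langle\gamma(t)-j\rangle^{-N}d\gamma .
\end{equation}
Indeed, by Plancherel's theorem the operator obtained from $U(t)$ on replacing $\phi^t$ by any $\phi'\in L^2$ has norm $O(\|\phi'\|_{L^2})$. For the rays with $n\le\gamma(t)-j<n+1$ we may take for $\phi'$ the restriction of $\phi^t$ to $|x+n|\le1$. Its norm decays rapidly in $n$, and summation in $n$ gives \eqref{Bessel}.

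On $[j,j+1]$ write $W(t,x)-W(t,\gamma(t))$ as the sum of $W(t,x)-W(t,j)$ and $W(t,j)-W(t,\gamma(t))$. The first term does not depend on $\gamma$ and is $O(\omega(t,j))$, as is $\omega(t,x)$. The second does not depend on $x$ and can be included in $c_\gamma$. Both the second term and $\omega(t,j)$ are $O(\langle\gamma(t)-j\rangle^3\omega(t,\gamma(t)))$. We apply \eqref{Bessel}, sum in $j$ and integrate in $t$ to find
\begin{equation}\label{err}
\|Ec\|_{L^2_{t,x}}^2+\|\omega Uc\|_{L^2_{t,x}}^2\lesssim\int|c_\gamma|^2\int_0^T\omega(t,\gamma(t))^2dt\,d\gamma\lesssim\|c\|_{L^2}^2 .
\end{equation}

\emph{Conclusion.} Differentiating $\langle z(t),\psi_\gamma(t)\rangle$ in time gives the Duhamel formula
\[
p(D)z(t)=U(t)U(0)^*z(0)+U(t)\int_0^t\big(U^*f+U^*(\omega g)+E^*z\big)(t')\,dt' .
\]
The terms containing $z(0)$ and $f$ are bounded by \eqref{TT}. If the other two terms are integrated over a fixed interval, they define bounded maps $L^2_{t,x}\to S$, by \eqref{TT} and the dual of \eqref{err}. This gives their $L^\infty L^2$ bound at once. Since $2<4$, the Christ--Kiselev lemma \cite{CK} gives their $L^4L^\infty$ bound.
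\end{proof}

\subsection{Non-linear estimates}
We first state two known results.

\begin{lemma}[\cite{HO}]\label{exist}
\textbf{(i)} If $0<\alpha<2$ and $u_0\in H^1$, then \eqref{eq} has a solution in $L^\infty(\R;H^1)$ whose norm is bounded in terms of $\|u_0\|_{H^1}$.

\textbf{(ii)} If $\alpha\ge1$ and $u_0\in H^2$, then \eqref{eq} has a solution in $L^\infty((-T,T);H^2)$, where $T$ and the norm of the solution are controlled by $\|u_0\|_{H^2}$.
\end{lemma}

\begin{lemma}[\cite{BM,Osw} for $\alpha=1$, \cite{Kateb} for $\alpha>1$]\label{comp}
If $\alpha\ge1$ and $0\le l<\alpha+\frac12$, then
\[
\||f|^\alpha\|_{H^l(\R)}\lesssim\|f\|_{L^\infty}^{\alpha-1}\|f\|_{H^l(\R)} .
\]
\end{lemma}
The references treat real $f$. The complex case follows from $|z|^\alpha=c_\alpha\int_0^{2\pi}|\Re(e^{i\theta}z)|^\alpha d\theta$.

For $\alpha<1$ we need an inequality of Lions--Villani type \cite{LV}. The product $|f|^{\beta-1}|f_x|$ is set to zero on $\{f=0\}$; recall that $f_x=0$ almost everywhere on this set.

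\begin{lemma}\label{root}
If $\frac23<\beta<1$, then $\||f|^{\beta-1}f_x\|_{L^{2/\beta}}\lesssim\|f\|_{H^2}^\beta$.
\end{lemma}
\begin{proof}
It suffices to treat real $f$. Put $\rho=2/\beta$ and $\vartheta=\rho(1-\beta)<1$. For $\delta>0$ let $V=(\delta+|f|)^{\beta-1}|f_x|$ and $H(y)=\int_0^y(\delta+|y'|)^{-\vartheta}dy'$, so that $|H(y)|\lesssim|y|(\delta+|y|)^{-\vartheta}$. Integration by parts and H\"older's inequality give
\[
\int V^\rho=-(\rho-1)\int H(f)|f_x|^{\rho-2}f_{xx}\lesssim\int V^{\rho-2}|f|^{2\beta-1}|f_{xx}|\le\|V\|_{L^\rho}^{\rho-2}\|f\|_{L^2}^{2\beta-1}\|f_{xx}\|_{L^2}.
\]
Now let $\delta\to0$.
\end{proof}

\begin{lemma}\label{comm}
Let $2\le\rho<\infty$, $\frac1q=\frac1\rho+\frac12$, and $C_\la(a,w)=\p_xP_\la(aw)-a\p_xw_\la$. Then
\[
\sum_\la\|C_\la(a,w)\|_{L^q}^2\lesssim\|a_x\|_{L^\rho}^2\|w\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
If $k_\la$ is the kernel of $P_\la$, then $C_\la(a,w)(x)=\int k_\la'(y)(a(x-y)-a(x))w(x-y)\,dy$. Hence
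\begin{equation}\label{comm1}
\|C_\la(a,w)\|_{L^q}\lesssim\|a_x\|_{L^\rho}\|w\|_{L^2},
\end{equation}
and the same bound holds with $P_{\le\la}$ in place of $P_\la$. So we may assume $\la\ge8$. For $\mu\ge16\la$ we have $C_\la(a,w_\mu)=\p_xP_\la(w_\mu\tilde P_\mu a)$. Together with \eqref{comm1} this gives $\|C_\la(a,w_\mu)\|_{L^q}\lesssim\frac\la\mu\|a_x\|_{L^\rho}\|w_\mu\|_{L^2}$ for all $\mu\ge\la/4$, and Schur's test sums these terms. Finally $C_\la(a,w_{\le\la/8})=\p_xP_\la(w_{\le\la/8}\tilde P_\la a)$. Since $q\le2$, the $\ell^2_\la L^q$ norm of these terms is at most a constant times
\[
\Big\|\Big(\sum_{\la\ge8}|\la\tilde P_\la a|^2\Big)^{1/2}\Big\|_{L^\rho}\Big\|\sup_\la|w_{\le\la}|\Big\|_{L^2}\lesssim\|a_x\|_{L^\rho}\|w\|_{L^2}.\qedhere
\]
\end{proof}

\section{Strichartz estimates for the linearised equation}
In this section $T\le1$, and $u$ solves $L_au=0$ on $[0,T]$ in one of the following settings.
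\begin{itemize}
\item[(I)] $1\le\alpha<2$, $a=|u|^\alpha$ and $\|u\|_{L^\infty H^1}\le1$. We put $\rho=2$.
\item[(II)] $\frac23<\alpha<1$, $a=(\eta^2+|u|^2)^{\alpha/2}$ with $0\le\eta\le1$, and $\|u\|_{L^\infty H^2}\le1$. We fix $\beta\in(\frac23,\alpha)$ and put $\rho=2/\beta$.
\end{itemize}
Let $\frac1q=\frac1\rho+\frac12$. Constants depend only on $\alpha$ and $\beta$, and $\la_0\ge2^{10}$ is a large constant of this kind. In both settings $\|a\|_{L^\infty}+\|a_x\|_{L^\infty L^\rho}\lesssim1$; in (II) this follows from Lemma \ref{root}. For $\la\ge\la_0$ define
\[
M_\la(w)=\la\sup_\gamma\int_0^T[w_{\le\la/2^7}(t)](\gamma(t))^2\,dt,
\]
the supremum being over $\la$-rays, and put $M_\la=0$ for $\la<\la_0$. By \eqref{loc} and Lemma \ref{ray},
\begin{equation}\label{M}
M_\la(w)\lesssim\sum_{\mu\le\la/2^7}\big(\|w_\mu\|_S^2+\|L_aw_\mu\|_{S'}^2\big).
\end{equation}

\begin{theorem}\label{Str}
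Assume that $M_\la(u_x)\le\frac12$, and in setting \textup{(II)} also that $M_\la(u_t)\le\frac12$. Then every $w\in L^\infty L^2$ satisfies
\begin{equation}\label{Str1}
\|w_\la\|_S\lesssim\|w_\la(0)\|_{L^2}+\|w_\la\|_{L^2_{t,x}}+\|L_aw_\la\|_{S'} .
\end{equation}
\end{theorem}
\begin{proof}
For $\la<\la_0$ this follows from the free Strichartz estimates. Let $\la\ge\la_0$, and put
\[
\mu=\la/2^{10},\qquad v=u_{\le\mu},\qquad\tilde v=u_{\le8\mu},\qquad F=P_{\le\mu}(au_x),
\]
so that $v_t=iv_{xx}-F$. Define $\omega\ge1$ by
\[
\omega^2=1+\la[\tilde v_x]^2\quad\text{in (I)},\qquad\omega^2=1+\la[\tilde v_x]^2+\la[\tilde v_t]^2\quad\text{in (II)}.
\]
The integral of $\omega^2$ along any $\la$-ray is at most $2$, and $\omega(t,x)\lesssim\langle x-x'\rangle^2\omega(t,x')$. We have $F=P_{\le\mu}(a\tilde v_x)+P_{\le\mu}(a_{>\mu}\p_xu_{>8\mu})$ and $\|a_{>\mu}\|_{L^\infty}\lesssim\la^{-1/2}$. Thus \eqref{loc} gives
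\begin{equation}\label{F}
[v_x]+[F]\lesssim\la^{-1/2}\omega .
\end{equation}

For a positive function $\epsilon(t,x)$, to be chosen below, set $B=(\epsilon^2+|v|^2)^{1/2}$ and $b=B^\alpha$. From $BB_t=\epsilon\epsilon_t-\p_x\Im(\bar vv_x)-\Re(\bar vF)$ we obtain
\[
b_t=J_x+R,\qquad J=-\alpha B^{\alpha-2}\Im(\bar vv_x),
\]
where
\begin{equation}\label{JR}
\begin{aligned}
|J|+|b_x|&\lesssim B^{\alpha-1}(|v_x|+|\epsilon_x|),\\
|R|&\lesssim B^{\alpha-2}|v_x|(|v_x|+|\epsilon_x|)+B^{\alpha-1}(|\epsilon_t|+|F|).
\end{aligned}
\end{equation}
We claim that $\epsilon$ can be chosen so that, for some $V$ with $\|V\|_{L^\infty L^\rho}\lesssim1$,
\begin{equation}\label{claim}
b\lesssim1,\qquad\la|a-b|+|b_x|+|J|\lesssim V+\omega,\qquad\int_x^{x+1}|R(t,x')|\,dx'\lesssim\omega(t,x).
\end{equation}

\noindent\textbf{Case I ($1\le\alpha<2$).} Choose
\[
\epsilon=\la^{-1}\big(1+\la[v_x]^2\big)^{1/2}.
\]
Then $B\lesssim1$, $\la\epsilon\lesssim\omega$, $|\epsilon_x|\lesssim\epsilon$ and $[v_x]\le\la^{1/2}\epsilon$. We convolve the identity $\p_t|v_x|^2=-2\p_x\Im(\bar v_xv_{xx})-2\Re(\bar v_xF_x)$ with $\kappa^2$ and use \eqref{loc} and \eqref{F}. This gives
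\[
2\la\epsilon|\epsilon_t|=\big|\p_t[v_x]^2\big|\lesssim[v_x]\big([v_{xx}]+[F_x]\big)\lesssim\la[v_x]\big([v_x]+[F]\big)\lesssim\la\epsilon\omega ,
\]
so $|\epsilon_t|\lesssim\omega$. Since $|a-b|\lesssim|u-v|+\epsilon$, the second bound in \eqref{claim} holds with $V=\la|u-v|+|v_x|$. By \eqref{JR},
\[
|R|\lesssim\epsilon^{-1}|v_x|^2+|v_x|+\omega+|F| .
\]
The integral of the first term over $[x,x+1]$ is $O(\epsilon^{-1}[v_x]^2)=O(\la\epsilon)=O(\omega)$. The other terms are covered by \eqref{F}.

\smallskip
\noindent\textbf{Case II ($\frac23<\alpha<1$).} Choose the constant $\epsilon=\eta+\la^{-1/\alpha}$. Then $b\lesssim1$ and $\epsilon^{\alpha-1}\le\la^{1/2}$. We have $\la|a-b|\le\la|u-v|^\alpha+1$, so the second bound in \eqref{claim} holds with
\[
V=\la|u-v|^\alpha+|v|^{\alpha-1}|v_x| .
\]
This function is bounded in $L^\infty L^\rho$, by Lemma \ref{root} and because $u-v$ is $O(\la^{-3/2})$ in $L_x^2\cap L_x^\infty$. Next, $|R|\lesssim B^{\alpha-2}|v_x|^2+\la^{1/2}|F|$. Let $f$ be the real or the imaginary part of $v$, and let $H(y)=\int_0^y(\epsilon^2+y'^2)^{\alpha/2-1}dy'$. Since $\alpha<1$, we have $|H|\lesssim\epsilon^{\alpha-1}$. Integration by parts gives
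\[
\kappa^2*\big(B^{\alpha-2}f_x^2\big)\le\kappa^2*\big(f_x\,\p_xH(f)\big)\lesssim\la^{1/2}\big([v_x]+[v_{xx}]\big).
\]
As $[v_{xx}]\le[v_t]+[F]\lesssim\la^{-1/2}\omega$, the last bound in \eqref{claim} follows.

\smallskip
\noindent\textbf{The gauge transformation.} Let $W=-\frac12\int_0^xR\,dx'$ and
\[
\Theta=\frac12\int_0^xb(t,x')\,dx'+\frac12\int_0^tJ(t',0)\,dt' .
\]
Then $\Theta_x=b/2$ and $\Theta_t=J/2-W$. By \eqref{claim}, the pair $(W,\omega)$ satisfies the hypotheses of Lemma \ref{packet} with $A\lesssim1$. The function $z=e^{i\Theta}w_\la$ solves
\[
(L_0+iW)z=e^{i\Theta}\Big(L_aw_\la-(a-b)\p_xw_\la+\big(\tfrac i2J+\tfrac12b_x+\tfrac i4b^2\big)w_\la\Big).
\]
Apart from $e^{i\Theta}L_aw_\la$, the right side is bounded pointwise by $C(V+\omega)(|w_\la|+\la^{-1}|\p_xw_\la|)$. This part can therefore be written as $f+\omega g$ with $\|f\|_{L^2L^q}+\|g\|_{L^2_{t,x}}\lesssim\|w_\la\|_{L^2_{t,x}}$. Lemma \ref{packet} bounds $\|\tilde P_\la z\|_S$ by the right side of \eqref{Str1}. Finally, since $\Theta_x$ is bounded,
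\[
\|z-\tilde P_\la z\|_S=\|[e^{i\Theta},\tilde P_\la]w_\la\|_S\lesssim\la^{-1}\|w_\la\|_S .
\]
As $|z|=|w_\la|$, this term is absorbed when $\la_0$ is large.
\end{proof}

\begin{corollary}\label{lin}
Suppose that the hypothesis of Theorem \ref{Str} holds for every $\la$. Let $w\in\bS$ satisfy $|L_0w+\p_x(aw)-h|\le V|w|$, where $\|V\|_{L^\infty L^\rho}\le A$. Then
\[
\|w\|_X:=\Big(\sum_\la\|w_\la\|_S^2+\|L_aw_\la\|_{S'}^2\Big)^{1/2}\lesssim_A\|w(0)\|_{L^2}+\|h\|_{\bS'} .
\]
\end{corollary}
\begin{proof}
We have $L_aw_\la=P_\la(L_0w+\p_x(aw))-C_\la(a,w)$. By \eqref{Str1}, \eqref{pot} and Lemma \ref{comm},
\[
\|w\|_X\lesssim\|w(0)\|_{L^2}+\|h\|_{\bS'}+(1+A)T^{1/2}\|w\|_{\bS} .
\]
The last term is absorbed if $T$ is small in terms of $A$. The hypotheses pass to subintervals, so the general case follows by subdividing $[0,T]$.
\end{proof}

\section{Estimates for the non-linearity at high regularity}
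At high regularity the critical interaction is the one in which the rough coefficient carries the high frequency.

\begin{theorem}\label{HL}
Let $\alpha\ge1$, $r\ge2$ and $2\le s<\min\{r+\frac12,\alpha+\frac52\}$. Let $u\in L^\infty(I;H^r)$ solve \eqref{eq} on a bounded open interval $I$. Let $\zeta\in C_c^\infty(I)$, $v=\zeta(t)u$ and $a=|v|^\alpha$. There is $\delta=\delta(\alpha,r,s)>0$ such that
\[
\|P_\la(a\,\p_xv_{\le\la/8})\|_{N_\la^s}\le C\la^{-\delta}\qquad(\la\ge8),
\]
where $C$ depends on $u$ only through an upper bound for $\|u\|_{L^\infty H^r}$.
\end{theorem}
\begin{proof}
Call the function on the left $G$. By the frequency supports, $G=P_\la(a_{>\la/8}\,\p_xv_{\le\la/8})$. Note that $v$ and $v_x$ are bounded.

\smallskip
\noindent\textbf{Case I. Low temporal frequencies.} Choose $l\le r$ with $s-2<l<\alpha+\frac12$. By Lemma \ref{comp}, $a\in L^\infty H^l$. Hence $\la^{s-2}\|Q_\la G\|_{L^\infty L^2}\lesssim\la^{s-2-l}$.

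\smallskip
\noindent\textbf{Case II. High temporal frequencies.} Choose $m\in[2,r]$ with $s-\frac12<m<\alpha+2$. We first show that
\begin{equation}\label{time}
v,\ a\in L^2_xH_t^{m/2}.
\end{equation}
Let $\mathcal H^k=L^2_tH^k_x\cap L^2_xH_t^{k/2}$, the space with Fourier weight $(1+|\tau|^{1/2}+|\xi|)^k$. By the equation, $\zeta u\in\mathcal H^2$ for every cutoff $\zeta\in C_c^\infty(I)$. Suppose that this holds with $\mathcal H^k$ in place of $\mathcal H^2$, where $2\le k<m$, and put $k'=\min\{k+1,m\}$. If the cutoff $\tilde\zeta$ equals $1$ on the support of $\zeta$, then
\begin{equation}\label{cut}
L_0(\zeta u)=\zeta'u-|\tilde\zeta u|^\alpha\p_x(\zeta u).
\end{equation}
Both factors of the last term are bounded and belong to $\mathcal H^{k'-2}$. For the first factor this follows from Lemma \ref{comp} in each variable, as $k'-2<\alpha$. The product rule in each variable then puts \eqref{cut} in $\mathcal H^{k'-2}$. We use this bound where $|\tau|\ge2\langle\xi\rangle^2$, and the bound in $L^2_tH^r_x$ elsewhere, to get $\zeta u\in\mathcal H^{k'}$. After finitely many steps, $v\in\mathcal H^m$. Since $\alpha\ge1$, we have $\frac m2<\frac\alpha2+1\le\alpha+\frac12$. Lemma \ref{comp} in the time variable now gives \eqref{time}.

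Next we need a maximal function bound. By \eqref{cut}, $L_0v$ is bounded in $H^1_x$, and $v$ has compact support in time. The local mass identity gives
\[
\sum_{j\in\mathbb Z}\sup_t\,[v_\mu(t)](j)^2\lesssim\iint|v_\mu|\big(|\p_xv_\mu|+|L_0v_\mu|\big)\lesssim\mu^{-3}.
\]
Bernstein's inequality for $\kappa(\cdot-j)v_\mu$ yields $\|v_\mu\|_{\ell^2L^\infty}\lesssim\mu^{-1}$. Moreover $\big|a-|v_{\le\la}|^\alpha\big|\lesssim|v_{>\la}|$ and $\big|\p_x|v_{\le\la}|^\alpha\big|\lesssim|\p_xv_{\le\la}|$. Therefore
\begin{equation}\label{max}
\|\p_xv_{\le\la/8}\|_{\ell^2L^\infty}+\la\|a_{>\la/8}\|_{\ell^2L^\infty}\lesssim\log\la .
\end{equation}

The operator $1-Q_\la$ annihilates a product of two functions in the range of $Q_{\la/2}$. So one of the two factors of $G$ has high temporal frequency, and \eqref{time} and \eqref{max} give
\begin{align*}
\|(1-Q_\la)G\|_{\ell^1L^2}&\lesssim\|(1-Q_{\la/2})a\|_{L^2_{t,x}}\|\p_xv_{\le\la/8}\|_{\ell^2L^\infty}+\la\|a_{>\la/8}\|_{\ell^2L^\infty}\|(1-Q_{\la/2})v\|_{L^2_{t,x}}\\
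&\lesssim\la^{-m}\log\la .
\end{align*}
Since $m>s-\frac12$, the proof is complete.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\subsection{Persistence of regularity}

\begin{proposition}\label{pers}
Let $\alpha\ge1$, $2\le s<\alpha+\frac52$ and $0<T<T'$. Let $u$ solve \eqref{eq}, with $\|u\|_{L^\infty((-T',T');H^2)}+\|u_0\|_{H^s}\le A$. Then $u\in C([-T,T];H^s)$, with a bound depending only on $\alpha,s,T,T',A$. Moreover $\|u_{>\la}\|_{L^\infty([-T,T];H^s)}\to0$ as $\la\to\infty$, uniformly over such solutions with data in a compact subset of $H^s$.
\end{proposition}
\begin{proof}
We raise the regularity in finitely many steps of size less than $\frac12$, shrinking the interval each time. So we may assume that $u$ is bounded in $L^\infty((-T',T');H^r)$, where $2\le r\le s<r+\frac12$. Take $v$ and $a$ as in Theorem \ref{HL}, with $\zeta=1$ on $[-T,T]$. Since $v\in L^\infty H^2$ and $v_t\in L^\infty L^2$, the coefficient $a$ satisfies the hypothesis of Lemma \ref{energy}. On $[0,T]$ and for $\la\ge8$,
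\[
L_au_\la=-P_\la(a\,\p_xv_{\le\la/8})-[P_\la,a]\p_xu_{>\la/8}.
\]
The operator $[P_\la,a]\p_x$ is bounded on $L^2$, because $a_x$ is bounded. Put
\[
y_\la(t)=\la^s\|u_\la\|_{L^\infty([0,t];L^2)},\quad d_\la=\la^s\|P_\la u_0\|_{L^2}+\la^{-\delta},\quad(\mathcal Ky)_\la=\sum_{\mu\ge\la/4}(\la/\mu)^sy_\mu .
\]
Lemma \ref{energy} and Theorem \ref{HL} give the componentwise inequality
\[
y(t)\le Cd+C\int_0^t\mathcal Ky(t')\,dt' .
\]
For bounded $\la$ it is trivial. The positive operator $\mathcal K$ is bounded on $\ell^2$. It is also bounded for the norm $\sup_\la\la^{2-s}|y_\la|$, in which $y(T)$ is known to be finite. Iteration therefore yields $y(T)\le Ce^{CT\mathcal K}d$. The right side is in $\ell^2$, and it ranges over a compact subset of $\ell^2$ when $u_0$ ranges over a compact subset of $H^s$. Since each $u_\la$ belongs to $C_tL^2$, all the claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
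Lemma \ref{exist} provides a global solution which is bounded in $H^1$. Let $u$ and $\tilde u$ be any two solutions in $L^\infty H^1$. By scaling we may assume that both norms are at most a small $\varepsilon$. We work on an interval $[0,T]$ with $T\le1$, in setting (I).

The function $w=u_x$ solves $L_0w+\p_x(aw)=0$, so $L_aw_\la=-C_\la(a,w)$. By Lemma \ref{comm}, the numbers
\[
d_\la=\|w_\la(0)\|_{L^2}+\|w_\la\|_{L^2_{t,x}}+\|L_aw_\la\|_{S'}
\]
satisfy $\sum_\la d_\la^2\lesssim\varepsilon^2$. We prove $M_\la(u_x)\le\frac12$ by induction on $\la$. If this holds for all smaller frequencies $\mu$, then Theorem \ref{Str} gives $\|w_\mu\|_S\lesssim d_\mu$ for those frequencies. By \eqref{M}, $M_\la(u_x)\le C\varepsilon^2$ with $C$ independent of $\la$. This closes the induction when $\varepsilon$ is small.

Now let $w=u-\tilde u\in L^\infty H^1\subset\bS$. It satisfies
\begin{equation}\label{diff}
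L_0w+\p_x(aw)=a_xw-(|u|^\alpha-|\tilde u|^\alpha)\tilde u_x .
\end{equation}
The right side is $O((|u_x|+|\tilde u_x|)|w|)$, so Corollary \ref{lin} gives $\|w\|_{L^\infty L^2}\lesssim\|w(0)\|_{L^2}$. Iterating in time and undoing the scaling proves uniqueness and \eqref{Lip}.

For $1\le s\le2$ we read off the spatial regularity from the time regularity, as in \cite{Kato87}. Since $au_x\in L^\infty L^2$, Duhamel's formula gives $\|u(t+h)-e^{ih\p_x^2}u(t)\|_{L^2}\lesssim h$. Applying \eqref{Lip} to $u$ and $u(\cdot+h)$, we find on bounded time intervals that
\begin{equation}\label{shift}
\|(e^{ih\p_x^2}-1)u(t)\|_{L^2}\lesssim\|(e^{ih\p_x^2}-1)u_0\|_{L^2}+h .
\end{equation}
Take $h=\la^{-2}$. For $\la\ge2$ we have $h\xi^2\in[\frac14,4]$ on the Fourier support of $u_\la$, so
\[
\|u_\la\|_{L^\infty L^2}\lesssim\la^{-2}+\sum_\mu\min\{1,\mu/\la\}^2\|P_\mu u_0\|_{L^2}.
\]
For $1\le s<2$, Schur's test shows that $u\in C_tH^s$, with high frequency tails that are uniformly small for data in a compact subset of $H^s$. If $u_0\in H^2$, we divide \eqref{shift} by $h$ and let $h\to0$ to bound $u$ in $L^\infty_{\rm loc}(\R;H^2)$. Proposition \ref{pers} then gives the same conclusions for $2\le s<\alpha+\frac52$. In all cases the uniform tails and \eqref{Lip} imply continuous dependence in $H^s$.\qed

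\subsection{Proof of Theorem \ref{T2}}
For two solutions in $L^\infty H^2$, the derivatives $u_x$ and $\tilde u_x$ are bounded. The $L^2$ identity for \eqref{diff} then gives uniqueness and Lipschitz dependence in $L^2$. Local well-posedness follows from Lemma \ref{exist} and Proposition \ref{pers}.

Now let $\alpha\notin2\mathbb N$, $s=\alpha+\frac52$ and $u_0=cxe^{-x^2}$, and suppose that $u\in C([0,T];H^s)$ is a solution. Put $F=|u|^\alpha u_x$. Then $F(0)=|x|^\alpha g(x)$, where $g$ is a Schwartz function with $g(0)\ne0$. Away from the origin, the Fourier transform of $|x|^\alpha$ is a non-zero multiple of $|\xi|^{-\alpha-1}$. Hence, for large $\la$,
\begin{equation}\label{lower}
\|P_\la F(0)\|_{L^2}\sim\la^{-\alpha-\frac12}=\la^{2-s}.
\end{equation}

Let $\nu=\max\{0,\alpha-\frac54\}$. By Lemma \ref{comp} and the equation, $|u|^\alpha$ and $u_t$ belong to $L^\infty H^{\nu+1}$. The function $|u|^{\alpha-2}\bar u$ is bounded. If $\nu>0$, it is also bounded in a H\"older space $C_x^{\nu'}$ with $\nu<\nu'<\alpha-1$. It is therefore a multiplier on $H^\nu$, and
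\[
F_t=\alpha\Re(|u|^{\alpha-2}\bar uu_t)u_x+|u|^\alpha u_{tx}\in L^\infty H^\nu .
\]
Averaging the equation $F=iu_{xx}-u_t$ over $0\le t\le\la^{-2}$, we get
\[
\|P_\la F(0)\|_{L^2}\lesssim\la^2\|u_\la\|_{L^\infty L^2}+\la^{-2-\nu}.
\]
The first term is $o(\la^{2-s})$, because $u([0,T])$ is compact in $H^s$. So is the second, because $2+\nu>\alpha+\frac12$. This contradicts \eqref{lower}.\qed

\subsection{Proof of Theorem \ref{T3}}
By scaling, it suffices to work on $[0,1]$ with $\|u_0\|_{H^2}\le\varepsilon$.

\emph{Existence.} For $0<\eta\le1$ consider $L_au=0$ with $a=(\eta^2+|u|^2)^{\alpha/2}$ and data $\chi(\eta D)u_0$. The coefficient is real and is a smooth function of $u$. The classical energy method therefore gives a solution in $H^\infty$, which persists while its $H^2$ norm stays bounded. Its mass is conserved, and
\begin{equation}\label{ut}
L_0u_x+\p_x(au_x)=0,\qquad L_0u_t+\p_x(au_t)=a_xu_t-a_tu_x .
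\end{equation}
The last expression is $O(|u|^{\alpha-1}|u_x||u_t|)$, uniformly in $\eta$. Let
\[
Y(T)=\|u\|_{L^\infty H^2}+\|u_x\|_X+\|u_t\|_X,
\]
with norms taken on $[0,T]$. This function is continuous, and $Y(0+)\lesssim\varepsilon$. There is a constant $\varepsilon_0>0$ such that, while $Y\le\varepsilon_0$, we are in setting (II) and \eqref{M} gives $M_\la(u_x),M_\la(u_t)\le\frac12$ for all $\la$. Corollary \ref{lin}, Lemma \ref{root} and the identity $iu_{xx}=u_t+au_x$ then yield $Y\le C\varepsilon$. For small $\varepsilon$, the solution thus exists on $[0,1]$ with $Y(1)\le C\varepsilon$, uniformly in $\eta$.

Along a sequence $\eta\to0$, these solutions converge locally uniformly, and weak-$*$ in $L^\infty H^2\cap W^{1,\infty}_tL^2$, to a solution $u$ of \eqref{eq}. By lower semicontinuity, $u$ satisfies the same bounds for $M_\la$, and $u_t\in\bS$. Each $P_\la u_t$ belongs to $C_tL^2$. Hence $u_t\in C_tL^2$, and $u\in C_tH^2$ by the equation.

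\emph{Uniqueness.} Let $\tilde u\in L^\infty H^2$ be any solution. Concavity gives $\big||u|^\alpha-|\tilde u|^\alpha\big|\le|\tilde u|^{\alpha-1}|u-\tilde u|$ where $\tilde u\ne0$. So the right side of \eqref{diff} is at most $V|w|$, where $V=|u|^{\alpha-1}|u_x|+|\tilde u|^{\alpha-1}|\tilde u_x|$. Lemma \ref{root} and Corollary \ref{lin}, with $\eta=0$, give uniqueness and Lipschitz dependence in $L^2$.

\emph{Continuous dependence.} Let $u_0^n\to u_0$ in $H^2$, all with norm at most $\varepsilon$. By interpolation, $u^n\to u$ in $L^\infty H^s$ for every $s<2$. Define the real-linear operator
\[
\mathcal L_uw=L_0w+\p_x(aw)-a_xw+\alpha|u|^{\alpha-2}\Re(\bar uw)u_x,\qquad a=|u|^\alpha .
\]
Then $\mathcal L_uu_t=0$. To see this, differentiate $(\delta^2+|u|^2)^{\alpha/2}u_x$ in time as in \eqref{ut}, and let $\delta\to0$ using Lemma \ref{root} and dominated convergence.

The coefficients of order zero in $\mathcal L_u$ are sums of terms $g(u)u_x$ and $g(u)\bar u_x$, where $g$ is homogeneous of degree $\alpha-1$ and smooth away from $0$. Split $g$ into a bounded Lipschitz part and a part supported in $|z|\le\delta$. By Lemma \ref{root}, the second part contributes $O(\delta^{\alpha-\beta})$ in $L^\infty L^\rho$, for $u$ and for all $u^n$. Hence these coefficients converge in $L^\infty L^\rho$ as $n\to\infty$. Also $|u^n|^\alpha\to|u|^\alpha$ uniformly. With $w=u_t$, it follows that for each fixed $\la$,
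\[
(\mathcal L_{u^n}-\mathcal L_u)w_{\le\la}\to0\quad\text{in }\bS' .
\]
On the other hand, $\mathcal L_uw_{\le\la}=[\mathcal L_u,P_{\le\la}]w$. At each time this commutator maps $L^2$ to $L^q$, with a bound uniform in $\la$ and $t$, by \eqref{comm1} and H\"older's inequality. It tends to zero on Schwartz functions as $\la\to\infty$. Since $q>1$, we conclude that $\mathcal L_uw_{\le\la}\to0$ in $L^2L^q\subset\bS'$. Corollary \ref{lin} for $u^n$ gives
\[
\|u^n_t-w_{\le\la}\|_{\bS}\lesssim\|u^n_t(0)-w_{\le\la}(0)\|_{L^2}+\|\mathcal L_{u^n}w_{\le\la}\|_{\bS'} .
\]
Letting $n\to\infty$ and then $\la\to\infty$, we obtain $u_t^n\to u_t$ in $L^\infty L^2$. The equation then gives $u^n\to u$ in $C([0,1];H^2)$.\qed

\end{document}
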